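\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Nonexistence, multiplicity and uniqueness of positive solutions for a
double coupled Schr\"odinger system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
 -\Delta u+u=\mu_1u^3+\beta uv^2-\kappa v,\qquad
 -\Delta v+v=\mu_2v^3+\beta u^2v-\kappa u,\qquad u,v\in H^1(\R^N),
\]
where $N=2,3$ and $0<\mu_1\le\mu_2$. We first show that there are none for
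$\kappa\le-1$, and we find the exact existence region in the $\kappa\beta$-plane
when $\mu_1=\mu_2$. We then construct a nodal number that survives the loss of
symmetry. It yields infinitely many radial positive solutions for arbitrary
$\mu_1,\mu_2$, all $\kappa\in(-1,0)$ and all $\beta\le-C_*\mu_2$, where $C_*$ is
an absolute constant, and also for every $\beta<-\sqrt{\mu_1\mu_2}$ when
$\kappa<0$ is small. The first range is optimal up to the value of $C_*$: if
$\beta>-(\mu_1+\mu_2)/2$, the radial positive solution is unique for $\kappa$
near $-1$.
\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
 \left\{\begin{array}{l}
 -\Delta u+u=\mu_1u^3+\beta uv^2-\kappa v,\\
 -\Delta v+v=\mu_2v^3+\beta u^2v-\kappa u,\\
 u,v\in H^1(\R^N),
 \end{array}\right.
\end{equation}
with $N\in\{2,3\}$, $0<\mu_1\le\mu_2$ and $\kappa,\beta\in\R$. Its solutions give
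standing waves of two condensates, or two optical modes, which interact both
linearly and through a cubic term.

Tian and Zhang \cite{TZ} asked for which $(\kappa,\beta)$ there is a positive
solution. Their Theorem 1.1 gives nonexistence for $\kappa<-1$,
$\beta\ge-(\mu_1^2\mu_2)^{1/3}$ and for $\kappa=-1$, $\beta>0$. It gives
existence for $-1<\kappa<0$, $\beta>0$ and, if $\mu_1=\mu_2=\mu$, on the set
\begin{equation}\label{region}
 \{-1<\kappa\le0,\ \beta\in\R\}\cup\{\kappa>0,\ \beta>-\mu\}.
\end{equation}
For $-1<\kappa\le0$ and $\beta\le-\mu$ they obtain multiple positive solutions by
bifurcation, and they point out that the method is not available when
$\mu_1\ne\mu_2$. We have two aims:
\begin{enumerate}[(i)]
 \item to extend the nonexistence results, and to show that \eqref{region} is the
 whole existence region of the symmetric system;
 \item to obtain infinitely many positive solutions without assuming
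 $\mu_1=\mu_2$, and to exhibit a range in which this multiplicity is lost.
\end{enumerate}

Some notation is needed. We write $X=(u,v)$, and $\h_r$ for the space of radial
pairs in $H^1(\R^N)\times H^1(\R^N)$. A solution is \emph{positive} if $u,v>0$.
Let $\omega$ be the positive radial $H^1$ solution of
$-\Delta\omega+\omega=\omega^3$. We use two classical facts \cite{GNN,Kw}: every
positive $H^1$ solution of this equation is a translate of $\omega$, and
$-\Delta+1-3\omega^2$ has no nonzero radial $H^1$ function in its kernel.

We start with the question of existence.

\begin{theorem}\label{thm:existence}
System \eqref{sys} has
\begin{enumerate}[(i)]
 \item no positive solution if $\kappa\le-1$ and $\beta\in\R$;
 \item a radial positive solution if $-1<\kappa<0$ and $\beta\in\R$;
 \item no radial positive solution if $\kappa>0$ and $\beta<-(\mu_1+\mu_2)/2$.
\end{enumerate}
If $\mu_1=\mu_2=\mu$, a positive solution, radial or not, exists if and only if
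$(\kappa,\beta)$ lies in the set \eqref{region}. If moreover $\kappa>0$ and
$\beta>-\mu$, it is unique up to translation and is given by
\begin{equation}\label{sync}
 u=v=\sqrt{\frac{1+\kappa}{\mu+\beta}}\;\omega(\sqrt{1+\kappa}\,x).
\end{equation}
\end{theorem}

\begin{remark}
Part (ii) is included for completeness: a positive ground state for all $\beta$
was found by Perera, Tintarev, Wang and Zhang \cite[Lemma 3.1]{PTWZ}, see also
Li and Zhang \cite{LZ}. For $\kappa>0$ and $\mu_1\neq\mu_2$ we prove only (iii),
and the rest of that case remains open.
\end{remark}

We turn to multiplicity. For $\kappa=0$ and $\beta\le-\sqrt{\mu_1\mu_2}$,
unbounded sequences of positive solutions go back to Wei and Weth \cite{WW} and
Dancer, Wei and Weth \cite{DWW}, who treat $\mu_1=\mu_2$ on bounded domains.
Bartsch, Dancer and Wang \cite{BDW} allow $\mu_1\ne\mu_2$ and the whole space.
They use the fact that $\sqrt{\mu_1-\beta}\,u-\sqrt{\mu_2-\beta}\,v$ solves a
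homogeneous linear equation, so that its number of zeros is constant along
branches of radial solutions. For $\kappa\ne0$, multiplicity has been studied by
bifurcation \cite{TZ,DTZ}, index theory \cite{LZ} and the parabolic flow
\cite{Q}. To our knowledge, all such results rest on the symmetry
$(u,v)\mapsto(v,u)$. The nonradial solutions with many peaks in \cite{LWW,HLWW}
belong to a different problem, in which potentials are present.

When $\kappa\ne0$ and $\mu_1\ne\mu_2$ the exchange symmetry is lost, there is no
synchronized branch, and the equation for the weighted difference has a source
term. Our main result treats this situation.

\begin{theorem}\label{thm:many}
For every $\sigma>0$ there is $\eta>0$, depending only on $\sigma$, with the
following property. If
\begin{equation}\label{hyp}
 -1<\kappa<0,\qquad \beta\le-\sqrt{\mu_1\mu_2}-\sigma\mu_2,\qquad
 |\kappa|(\mu_2-\mu_1)\le\eta|\beta|,
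\end{equation}
then \eqref{sys} has a sequence of radial positive solutions with
$u_j(0)+v_j(0)\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:many}
There is an absolute constant $C_*$ such that, for arbitrary $0<\mu_1\le\mu_2$,
system \eqref{sys} has infinitely many radial positive solutions in each of the
following cases:
\begin{enumerate}[(a)]
 \item $\beta\le-C_*\mu_2$ and $-1<\kappa<0$;
 \item $\beta<-\sqrt{\mu_1\mu_2}$ and $\kappa<0$ is sufficiently close to $0$.
\end{enumerate}
\end{corollary}

For (a) take $\sigma=1$ and $C_*=\max\{2,1/\eta(1)\}$. For (b) choose $\sigma$
first and then $\kappa$. Note that (b) cannot be obtained by perturbing the
solutions of \cite{BDW} one at a time, which would give only finitely many
solutions for a given $\kappa$.

The number $-\sqrt{\mu_1\mu_2}$ in \eqref{hyp} cannot be raised, since for
$\beta>-\sqrt{\mu_1\mu_2}$ the Liouville theorem of \cite{DWW} gives an
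$L^\infty$ bound for positive solutions. The next theorem shows that the last
condition in \eqref{hyp} cannot be dropped.

\begin{theorem}\label{thm:unique}
Let $\beta>-(\mu_1+\mu_2)/2$. There is $\kappa_0\in(-1,0)$ such that \eqref{sys}
has exactly one radial positive solution for each $\kappa\in(-1,\kappa_0)$.
\end{theorem}

\begin{remark}
Let $\mu_1<\mu_2$ and $-(\mu_1+\mu_2)/2<\beta<-\sqrt{\mu_1\mu_2}$. Then there are
infinitely many radial positive solutions for $\kappa<0$ near $0$, and only one
for $\kappa$ near $-1$. Theorem \ref{thm:unique} also shows that Corollary
\ref{cor:many}(a) fails with $C_*=1/2$, whatever the ratio $\mu_2/\mu_1$. For
$\mu_1=\mu_2=1$, uniqueness near $\kappa=-1$ was known when $\beta\ge1$ or
$|\beta|$ is small \cite[Section 3.2]{PTWZ}. For $\kappa=0$ and $0<\beta<\mu_1$,
uniqueness was proved recently by Chen, Liu, Wei and Yang \cite{CLWY}.
\end{remark}

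As in \cite{TZ}, the substitution $(\kappa,u,v)\mapsto(-\kappa,u,-v)$ converts
each of these results into one about solutions with $u>0>v$.

The rest of the paper is arranged as follows. Section 2 proves Theorem
\ref{thm:existence} and a pointwise gradient estimate for radial solutions. In
Section 3 we subtract a small nonlocal correction from the weighted difference of
\cite{BDW}, and we show that the resulting function has only simple zeros,
however large the solution. Section 4 combines this nodal number with shooting
and degree theory to prove Theorem \ref{thm:many}. Theorem \ref{thm:unique} is
proved in Section 5.

\section{Existence and nonexistence of positive solutions}

By elliptic regularity, solutions of \eqref{sys} are smooth and tend to zero at
infinity together with their gradients. Throughout the paper we put
\[
 F(X)=\tfrac14(\mu_1u^4+2\beta u^2v^2+\mu_2v^4),\qquad U=u+v,\qquad W=u-v .
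\]
In these variables \eqref{sys} reads
\begin{equation}\label{UW}
 -\Delta U+(1+\kappa)U=P(U,W),\qquad -\Delta W+(1-\kappa)W=Q(U,W),
\end{equation}
where $P$ and $Q$ are cubic forms. We have $P(U,0)=c_0U^3$ with
$c_0=(\mu_1+\mu_2+2\beta)/8$. If $u,v\ge0$, then $|W|\le U$, and so
$|P|+|Q|\le C_0U^3$ for a constant $C_0$.

The first lemma collects two standard facts.

\begin{lemma}\label{lem:ext}
Let $N'\in\{1,2,3\}$, and let $z$ be a positive $C^2$ function on
$\{x\in\R^{N'}:|x|\ge r_0\}$, where $r_0\ge1$.
\begin{enumerate}[(a)]
 \item The inequality $-\Delta z\ge cz^3$ cannot hold with $c>0$.
 \item If $\Delta z\le Cz^3$ with $C>0$, then $z\ge c|x|^{-\alpha}$ for some
 $c>0$, where $\alpha=\max\{1,N'/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Jensen's inequality we may replace $z$ by its spherical mean. The function
$r^{N'-1}z'$ is decreasing. It becomes negative, because otherwise $z$ would be
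nondecreasing and then $r^{N'-1}z'\to-\infty$. Hence $-z''-2z'/r\ge cz^3$ for
large $r$, that is, $\xi=rz$ satisfies $-\xi''\ge c\xi^3/r^2$. Being positive and
concave, $\xi$ is nondecreasing. Integration over $(r,\infty)$ gives
$\xi'\ge c\xi^3/r$. Thus $(\xi^{-2})'\le-2c/r$, which is impossible.

(b) Since $\alpha\ge1$ and $\alpha+2-N'>0$, the function $z_0=c|x|^{-\alpha}$
satisfies $\Delta z_0\ge Cz_0^3$ for small $c$. Take $c$ so small that also
$z_0\le z$ on $|x|=r_0$. At a positive maximum of $z_0-z$ we would have
$0\ge\Delta(z_0-z)\ge C(z_0^3-z^3)>0$.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $\beta\in\R$. System \eqref{sys} has no positive solution if $\kappa\le-1$,
and it has a radial positive solution if $-1<\kappa<0$.
\end{lemma}

\begin{proof}
If $\kappa\le-1$, a positive solution satisfies $\Delta U\le C_0U^3$. Lemma
\ref{lem:ext}(b) gives $U\ge c|x|^{-N/2}$ for $|x|\ge1$, so $U\notin L^2$.

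If $-1<\kappa<0$, the form $\int(|\nabla X|^2+|X|^2+2\kappa uv)$ is the square of
an equivalent norm on $\h_r$. It attains its minimum on the nonempty set
$\{\int F(X)=1\}$, because $\h_r$ embeds compactly in $L^4$. As $\kappa<0$, the
pair $(|u|,|v|)$ is again a minimizer, and a positive multiple of it solves
\eqref{sys}. By the equations, if one component vanishes identically then so
does the other. The strong maximum principle gives $u,v>0$.
\end{proof}

For $\kappa>0$, comparison with exponentials in \eqref{UW} shows that a positive
solution satisfies, for each $\delta>0$,
\begin{equation}\label{decay}
 c_\delta e^{-(\sqrt{1+\kappa}+\delta)|x|}\le U\le
 C_\delta e^{-(\sqrt{1+\kappa}-\delta)|x|},\qquad
 |W|+|\nabla W|+|\nabla U|\le CU .
\end{equation}
The last bound follows from Harnack's inequality for $U$ and interior gradient
estimates. Thus positivity makes $W$ decay faster than its own equation suggests.
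The next proof exploits this by a weighted estimate in the spirit of Froese and
Herbst \cite{FH}.

\begin{lemma}\label{lem:sync}
If $\kappa>0$ and $\mu_1=\mu_2=\mu$, every positive solution has $u=v$.
\end{lemma}

\begin{proof}
Put $b=1-\kappa$ and fix $\alpha>0$ with $b<\alpha^2<1+\kappa$. For $t\ge0$ and
$f\in C_c^\infty(\R^N\setminus\{0\})$ let $\varphi=\alpha r+t\log r$ and
$g=r^{(N-1)/2}e^{\varphi}f$. Then
\[
 Lg:=r^{(N-1)/2}e^\varphi(\Delta-b)f
 =g_{rr}-2\varphi'g_r+(\varphi'^2-\varphi''-b)g+r^{-2}Ag,
\]
where $A$ is a symmetric operator on the unit sphere, independent of $r$.
Multiply by $-r^2g_r$ and integrate over $(0,\infty)\times S^{N-1}$ with the
product measure. The term with $A$ drops out. Since
$r^2(\varphi'^2-\varphi''-b)=(\alpha r+t)^2+t-br^2$, we get
\[
 2\alpha\int r^2g_r^2+(\alpha^2-b)\int rg^2\le-\int r^2g_rLg
 \le2\alpha\int r^2g_r^2+\frac1{8\alpha}\int r^2(Lg)^2 .
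\]
In terms of $f$,
\begin{equation}\label{carleman}
 8\alpha(\alpha^2-b)\int_{\R^N}|x|^{2t+1}e^{2\alpha|x|}f^2
 \le\int_{\R^N}|x|^{2t+2}e^{2\alpha|x|}|(\Delta-b)f|^2 .
\end{equation}

Now $(\Delta-b)W=-VW$, where $V=\mu(u^2+uv+v^2)-\beta uv$ decays exponentially.
Choose $r_0$ with $|x|V^2\le2\alpha(\alpha^2-b)$ for $|x|\ge r_0$. Let $\chi$ be
smooth, equal to $0$ for $|x|\le r_0$ and to $1$ for $|x|\ge r_0+1$. By
\eqref{decay}, inequality \eqref{carleman} extends to $f=\chi W$. After absorbing
the term with $V$ we find
\[
 \int_{\R^N}|x|^{2t+1}e^{2\alpha|x|}(\chi W)^2\le C(r_0+1)^{2t},
\]
with $C$ independent of $t$. Letting $t\to\infty$ gives $W=0$ for $|x|>r_0+1$.
By unique continuation, $W\equiv0$.
\end{proof}

We now prove a gradient estimate for radial solutions. For later use we state it
for the problem
\begin{equation}\label{ode}
 X''+nX'=sDX-\nabla F(X),\qquad X'(0)=0,\qquad n=n(r)=\frac{N-1}r,
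\end{equation}
where $s\ge0$ and $D$ is a symmetric matrix. Write
$X=\rho(\cos\theta,\sin\theta)$ and
\[
 DX\cdot X=q(\theta)\rho^2,\qquad 4F(X)=h(\theta)\rho^4,\qquad y=\rho'/\rho,
 \qquad a=\tfrac23(N-1).
\]
We assume that $0\le q\le1$ on $[0,\pi/2]$. Define
\begin{align*}
 T&=\theta'^2+\tfrac12h\rho^2+s(1-q),\\
 E&=|X'|^2-sDX\cdot X+2F(X)=\rho^2(y^2-s+T),\\
 K&=E+s\rho^2+\frac ar\rho\rho'=\rho^2\Big(T+y^2+\frac ary\Big).
\end{align*}
The energy satisfies $E'=-2n|X'|^2$. In particular $E\ge0$ for solutions that
decay at infinity, and $E\ge0$ on $[0,R]$ if $X(R)=0$.

The inequality $T\ge0$ below says that $\rho'^2\le E+s\rho^2$, and so resembles
Modica's estimate \cite{Mo}. The weight $r^{2a}$ in the proof is that of the
generalized Pohozaev identity of Shioji and Watanabe \cite{SW}, which was applied
to cubic systems in \cite{CLWY}.

\begin{lemma}\label{lem:gradient}
Let $X$ solve \eqref{ode}, with $u,v>0$ and $E\ge0$ on $[0,R)$. Suppose that
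either $R<\infty$ and $X$ extends to $R$ with $u(R)v(R)=0$, or $R=\infty$ and
$X\to0$. Then $T\ge0$ on $[0,R)$, and $K\ge0$ at all $r\in(0,R)$ with
$sr^2\le4/9$.
\end{lemma}

\begin{proof}
In polar coordinates \eqref{ode} becomes
\begin{equation}\label{polar}
 \rho''+n\rho'=\rho(\theta'^2+sq-h\rho^2),\qquad
 \theta''+(n+2y)\theta'=\tfrac s2q_\theta-\tfrac14\rho^2h_\theta .
\end{equation}
Note that $a(N-2a)=4/9$ for $N=2,3$. Differentiation gives
\begin{align}
 (T/\rho^2)'&=-2\rho^{-2}\big[(n+3y)\theta'^2+sy(1-q)\big],\label{Tprime}\\
 (r^{2a}K)'&=r^{2a}\rho^2\Big[\Big(2s-\frac4{9r^2}\Big)y+\frac{as}r(2-q)\Big].
 \label{Kprime}
\end{align}
Fix $r_0\in(0,R)$.

Step 1: the case $y(r_0)\ge0$. Suppose $T(r_0)<0$. To the right of $r_0$, as long
as $T<0$ we have $h<0$, so $r^{N-1}\rho'$ increases by \eqref{polar}. Then
$y\ge0$, and $T/\rho^2$ is nonincreasing by \eqref{Tprime}. Hence $T<0$, $h<0$
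and $\rho'\ge0$ on all of $[r_0,R)$. This contradicts the behaviour at $R$,
because $h(0)=\mu_1$ and $h(\pi/2)=\mu_2$ are positive. So $T(r_0)\ge0$, and then
$K(r_0)\ge0$.

Step 2: the case $y(r_0)<0$, $sr_0^2\le4/9$. Let $r_1\ge0$ be the last zero of
$y$ before $r_0$. Then $\Delta\rho(r_1)\le0$, so $h\ge0$ at $r_1$ by
\eqref{polar}, and $T(r_1)\ge0$. On $(r_1,r_0]$ consider the locally Lipschitz
function $S=\min\{T,K/\rho^2\}$. If $r_1>0$, then $S(r_1+)=T(r_1)\ge0$. If
$r_1=0$, then $y/r\to(sq-h\rho^2)/N$ as $r\to0$, and
$S(0+)\ge(\frac12-\frac aN)h\rho^2\ge0$.

We claim that $S'\ge0$ almost everywhere on $\{S<0\}$. Where $-a/r\le y<0$ we
have $S=K/\rho^2$. Since $2s-4/(9r^2)\le s$, the bracket in \eqref{Kprime} is at
least $sy+as/r\ge0$. Thus $S'\ge-2(a/r+y)S\ge0$. Where $y<-a/r$ we have $S=T$ and
$n+3y<0$, so \eqref{Tprime} gives $S'\ge2yS\ge0$. This proves the claim, and
$S(r_0)\ge0$ follows.

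Step 3: the case $y(r_0)<0$, $sr_0^2>4/9$. Let $r_1$ be as before and put
$r_2=\max\{r_1,2/(3\sqrt s)\}$. By the previous steps $T(r_2)\ge0$. At a point of
$(r_2,r_0]$ where $T<0$, the inequality $E\ge0$ gives
$y^2>s\ge4/(9r^2)\ge n^2/9$. So $n+3y<0$ there, and $(T/\rho^2)'\ge0$. Hence
$T(r_0)\ge0$.

Finally, $T(0)\ge0$ by continuity.
\end{proof}

\begin{lemma}\label{lem:radialnon}
If $\kappa>0$ and $\mu_1+\mu_2+2\beta<0$, then \eqref{sys} has no radial positive
solution.
\end{lemma}

\begin{proof}
Suppose there is one. Take $\alpha>0$ with $1-\kappa<\alpha^2<1+\kappa$. The
vector $Z=(W,W')$ satisfies $Z'=(B+o(1))Z+O(U^3)$ as $r\to\infty$, where the
constant matrix $B$ has eigenvalues $\pm\sqrt{1-\kappa}$. Their real parts exceed
$-\alpha$. In a suitable Euclidean norm we therefore have
$|Z|'\ge-\alpha|Z|-CU^3$ for large $r$. By \eqref{decay}, $e^{\alpha r}|Z|\to0$,
and
\[
 |Z(r)|\le Ce^{-\alpha r}\int_r^\infty e^{\alpha t}U(t)^3\,dt=o(U(r)^2).
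\]
Since $\tan(\pi/4-\theta)=W/U$, both $\theta-\pi/4$ and $\theta'$ are $o(\rho)$.
Apply Lemma \ref{lem:gradient} with $s=1+\kappa$ and $sq=1+\kappa\sin2\theta$. It
gives
\[
 0\le T=\theta'^2+\tfrac12h\rho^2+\kappa(1-\sin2\theta)
 =\big(\tfrac12h(\pi/4)+o(1)\big)\rho^2 .
\]
This is impossible, since $4h(\pi/4)=\mu_1+\mu_2+2\beta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Parts (i)--(iii) are Lemmas \ref{lem:negative} and \ref{lem:radialnon}. Let
$\mu_1=\mu_2=\mu$. For $\kappa=0$, existence for every $\beta$ is contained in
\cite[Theorem 1.1]{TZ}, see also \cite{BDW}. For $\kappa>0$, Lemma \ref{lem:sync}
reduces \eqref{sys} to $-\Delta u+(1+\kappa)u=(\mu+\beta)u^3$. Testing with $u$
shows that $\mu+\beta>0$ is necessary. In that case the positive solutions are
the translates of \eqref{sync}.
\end{proof}

\section{A nodal number for the nonsymmetric system}

In this section and the next we assume \eqref{hyp}. Multiplying $X$ by
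$\sqrt{|\beta|}$ replaces $(\mu_1,\mu_2,\beta)$ by
$(\mu_1,\mu_2,\beta)/|\beta|$ and preserves \eqref{hyp}. So we may suppose that
$\beta=-1$, and then
\[
 \mu_2\le1/\sigma,\qquad \sqrt{\mu_1\mu_2}\le1/(1+\sigma).
\]
\emph{In this section, $c$ and $C$ denote positive constants that depend only on
$\sigma$.} Put $\gamma=-\kappa\in(0,1)$ and
$D=\left(\begin{smallmatrix}1&-\gamma\\-\gamma&1\end{smallmatrix}\right)$, so that
$q=1-\gamma\sin2\theta$. The radial form of \eqref{sys} is \eqref{ode} with
$s=1$. If $X$ solves \eqref{ode} for some $s>0$, then
\begin{equation}\label{scale}
 r\mapsto s^{-1/2}X(s^{-1/2}r)
\end{equation}
solves it for $s=1$. By a \emph{Dirichlet solution} we mean a solution of
\eqref{ode} with $u,v>0$ on a bounded interval $[0,R)$ and $X(R)=0$.

\subsection{Rotated coordinates}

Let $\Sigma=\mu_1+\mu_2+2$, and define $\theta_*\in(0,\pi/4]$, $\eps$, $d$ and
$\ell$ by
\[
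 \cos^2\theta_*=\frac{1+\mu_2}\Sigma,\qquad
 \eps=\frac{1-\mu_1\mu_2}\Sigma,\qquad
 d=\gamma\cos2\theta_*,\qquad \ell=1+\gamma\sin2\theta_* .
\]
Then $h(\theta)=-\eps+\Sigma(\cos^2\theta-\cos^2\theta_*)^2$. Moreover
$\theta_*\ge c$, $c\le\eps\le1/2$, $1\le\ell\le2$, and
\[
 0\le d=\gamma(\mu_2-\mu_1)/\Sigma\le\eta .
\]
We use the orthogonal coordinates
\[
 p=u\cos\theta_*+v\sin\theta_*,\qquad w=u\sin\theta_*-v\cos\theta_* ,
\]
and put $\tau=w/p$. Here $w$ is a multiple of the weighted difference of
\cite{BDW}. Expanding the product shows that
\[
 \partial_wF=Gw,\qquad G=\mu_1u^2+\sqrt{(1+\mu_1)(1+\mu_2)}\,uv+\mu_2v^2 .
\]
Hence solutions of \eqref{ode} satisfy
\begin{equation}\label{weq}
 \Delta w=(s\ell-G)w+s\,d\,p .
\end{equation}

For $u,v\ge0$, not both zero, we have $c\rho\le p\le\rho$, $|\tau|\le C$ and
$uv\le G\le Cp^2$. Fix $p_1\in(0,1]$, depending only on $\sigma$, such that
$G\le1/2$ when $p\le p_1$.

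Write $2F=p^4(f(\tau)-\eps/2)$. Then $f(0)=0$ and $f'(\tau)=2\tau G/p^2$. Since
$G\ge0$, and $G\ge cp^2$ for $|\tau|\le c$, it follows that
\begin{equation}\label{fbounds}
 \tau f'(\tau)\ge0,\qquad c\tau^2\le f(\tau)\le C\tau^2
\end{equation}
in the whole quadrant. The quantity
\[
 H=\frac{w'^2}{p^4}+f(\tau)
\]
measures how far a solution is from moving along the ray $\theta=\theta_*$. On
this ray the nonlinearity is defocusing, so a solution that follows it closely
cannot turn back. The next lemma makes this quantitative, uniformly in $R$ and
in the size of the solution.

\begin{lemma}\label{lem:gap}
There is $c_1>0$, depending only on $\sigma$, such that every Dirichlet solution
with $s=1$ satisfies $H+d^2\ge c_1$ at all points where $p\ge p_1$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,\eps/4]$ be a small constant depending only on $\sigma$, and put
\[
 J=\{r\in[0,R):p\ge p_1,\ H\le\delta\},\qquad m=p'/p .
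\]
Since $E=p'^2-DX\cdot X+p^4(H-\eps/2)$, we have
\begin{equation}\label{speed}
 0\le E\le p'^2-\tfrac\eps4p^4\quad\text{on }J .
\end{equation}
In particular $0\notin J$, and $|m|\ge\sqrt\eps\,p/2\ge c$ on $J$.

Step 1: $n+2m\le C$ at the points of $J$ where $m<0$.

If $r\ge2/3$, then $n\le3$. So let $r<2/3$, and suppose that $|m|<n/2$, as
otherwise there is nothing to prove. By \eqref{fbounds} and \eqref{speed},
$|ww'|\le C\delta p^3\le C\delta p|p'|$. We fix $\delta$ so small that
$|ww'|\le\frac18p|p'|$ and $\rho^2\le2p^2$ on $J$. Recall that
$\rho\rho'=pp'+ww'$ and $a/r=2n/3$. Lemma \ref{lem:gradient} gives
\[
 0\le\frac K{p^2}\le m^2+2-\frac7{12}n|m|\le2-\frac1{12}n|m| .
\]
Hence $n\le24/|m|\le C$.

Step 2: a differential inequality for $H$.

From \eqref{weq} and $\tau'=w'/p-m\tau$ we obtain
\[
 H'=-2(n+2m)\frac{w'^2}{p^4}-m\tau f'(\tau)+\frac{2w'(\ell w+dp)}{p^4}.
\]
On $J$ the last term is at most $2\sqrt H(2|\tau|+d)/p_1\le C(H+d^2)$ in absolute
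value. Using \eqref{fbounds}, and Step 1 when $m<0$, we conclude that
\begin{equation}\label{gronwall}
 (\operatorname{sign}m)\,H'\le C(H+d^2)\quad\text{on }J .
\end{equation}

Step 3: conclusion.

Suppose that $p(r_0)\ge p_1$ and $H(r_0)<\delta$. Move from $r_0$ in the
direction in which $p$ increases. As long as $H\le\delta$ we remain in $J$, the
sign of $p'$ does not change, and $1/p$ decreases at rate at least
$\sqrt\eps/2$. So the distance covered is at most $L=2/(\sqrt\eps\,p_1)$. We
cannot reach $0$, which is not in $J$, nor $R$, where $p=0$. Therefore we reach a
point where $H=\delta$. By \eqref{gronwall},
$\delta\le e^{CL}(H(r_0)+d^2)$. Take $c_1=\delta e^{-CL}$.
\end{proof}

\subsection{The corrected difference}

Because of the source term in \eqref{weq}, a double zero of $w$ is not excluded
by uniqueness. For small $d$, Lemma \ref{lem:gap} excludes it where $p\ge p_1$.
We now remove the source from the region $p\le p_1$.

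Given a Dirichlet solution with any $s\ge0$, let $\zeta$ solve
\begin{equation}\label{zeta}
 \Delta\zeta=\max\{s\ell-G,\,s/2\}\,\zeta+s\,d\min\{p,\sqrt s\}
 \ \text{ in }B_R,\qquad \zeta=0\ \text{ on }\partial B_R .
\end{equation}
The potential is nonnegative, so $\zeta$ exists, is unique and is radial. It
transforms under \eqref{scale} in the same way as $X$, and it vanishes if $s=0$.
We put
\[
 z=w-\zeta .
\]

\begin{lemma}\label{lem:simple}
We have $|\zeta|\le2d\sqrt s$. Moreover, if $\eta=\eta(\sigma)$ is small enough,
then for every Dirichlet solution with $s>0$ and $p(0)\ge\sqrt s$, the functions
$z$ and $z'$ have no common zero in $[0,R]$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. The potential in \eqref{zeta} then lies in
$[1/2,2]$ and the source in $[0,d]$. The maximum principle gives $|\zeta|\le2d$,
and so $|\Delta\zeta|\le5d$. Integrating $(r^{N-1}\zeta')'$ from $0$ gives
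$|\zeta'(r)|\le5d$ for $r\le1$. For $r>1$ we integrate instead from a point of
$(r-1,r)$ where $|\zeta'|\le4d$. In both cases $|\zeta'|\le9d$.

Suppose $z(r_0)=z'(r_0)=0$. Where $p\le p_1$ we have $\ell-G\ge1/2$ and $p\le1$,
so that $\Delta z=(\ell-G)z$ there. If $p(r_0)<p_1$, uniqueness for this linear
equation carries the double zero to the nearest point on the left where $p=p_1$.
Such a point exists because $p(0)\ge1$. Hence we may assume $p(r_0)\ge p_1$.

At $r_0$ we now have $|w|\le2d$ and $|w'|\le9d$. Thus
$H+d^2\le Cd^2\le C\eta^2$, which contradicts Lemma \ref{lem:gap} if
$C\eta^2<c_1$.
\end{proof}

This fixes $\eta$. No further smallness is needed.

\section{Infinitely many positive solutions}

For $s\ge0$ and $0\le\vartheta\le\theta_*$, let $X_{s,\vartheta}$ be the maximal
solution of \eqref{ode} with $X(0)=(\cos\vartheta,\sin\vartheta)$. By
\eqref{scale}, a value $s>0$ corresponds to the original system with
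$|X(0)|=s^{-1/2}$. For $\vartheta>0$ we say that $X_{s,\vartheta}$ \emph{exits}
if $uv$ vanishes somewhere, and we denote the first zero by $R(s,\vartheta)$.

We have $X_{0,0}=(u,0)$ with $-\Delta u=\mu_1u^3$, and $u$ changes sign by Lemma
\ref{lem:ext}(a). So we can fix $\vartheta_0\in(0,\theta_*)$ such that
$X_{0,\vartheta_0}$ exits. For $0<s_0<\eps/2$ define
\begin{gather*}
 \cR=[0,s_0]\times[\vartheta_0,\theta_*],\qquad
 \cO=\{(s,\vartheta)\in\cR:X_{s,\vartheta}\text{ exits}\},\\
 \cD=\{(s,\vartheta)\in\cO:X_{s,\vartheta}(R)=0\},\qquad
 \cO_0=\cO\cap\{s=0\}.
\end{gather*}
Since $s\gamma\ge0$, Hopf's lemma shows that a component which vanishes at $R$
has negative derivative there. Hence $\cO$ is open in $\cR$ and $R$ is continuous
on $\cO$. As $X(R)$ lies on a coordinate axis, $\cD$ is the zero set of the
continuous function
\[
 g:\cO\to\R,\qquad g(s,\vartheta)=w(R(s,\vartheta)).
\]

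On $\cD\cup\cO_0$ we have $E(R)\ge0$, so Lemma \ref{lem:gradient} applies. On the
other hand,
\begin{equation}\label{side}
 T(0)\le-\eps/2+s_0<0\quad\text{if }\vartheta=\theta_* .
\end{equation}
Thus $\cD\cup\cO_0$ does not meet the side $\vartheta=\theta_*$.

\begin{lemma}\label{lem:nu}
For $(s,\vartheta)\in\cD$, let $\nu(s,\vartheta)$ be the number of zeros of $z$
in $(0,R)$. Then $\nu$ is finite and locally constant on $\cD$.
\end{lemma}

\begin{proof}
If $s>0$, then $p(0)\ge1/\sqrt2\ge\sqrt s$ and Lemma \ref{lem:simple} applies. If
$s=0$, then $z=w$ solves $\Delta w=-Gw$ with $w(0)>0$. In both cases $z$ and $z'$
have no common zero in $[0,R]$. In particular $z(0)\ne0$, while $z(R)=0$ and
$z'(R)\ne0$.

After $B_R$ is rescaled to $B_1$, the coefficients of \eqref{zeta} depend
continuously on $(s,\vartheta)\in\cD$ in the uniform norm. Hence $z(R\,\cdot)$
depends continuously on $(s,\vartheta)$ in $C^1[0,1]$, and the lemma follows.
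\end{proof}

\begin{lemma}\label{lem:limit}
Let $(s_j,\vartheta_j)\in\cD\cup\cO_0$ converge to
$(s,\vartheta)\in\cR\setminus\cO$. Then $X=X_{s,\vartheta}$ is positive on
$[0,\infty)$ and $R(s_j,\vartheta_j)\to\infty$. Moreover:
\begin{enumerate}[(a)]
 \item if $s=0$, then $w$ changes sign infinitely often;
 \item if $s>0$, then $X\in\h_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solution $X$ is positive on its maximal interval. By continuous dependence,
$E\ge0$ and $T\ge0$ there. Hence $\rho'^2\le E(0)+s\rho^2$, so $X$ is bounded on
bounded intervals. Since $E\le E(0)$, so is $X'$. Thus $X$ is global, and
$R(s_j,\vartheta_j)\to\infty$.

(a) By \eqref{side} we have $\vartheta<\theta_*$, so $w$ is a nontrivial solution
of $-\Delta w=Gw$ and its zeros are simple. If there were only finitely many,
then $-\Delta|w|=G|w|\ge\mu_1|w|^3$ for large $r$. This contradicts Lemma
\ref{lem:ext}(a).

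(b) By scaling let $s=1$. As $E\ge0$, we have
$\int_1^\infty|X'|^2r^{-1}dr<\infty$. So there are $r_i\to\infty$ with
$\int_{r_i}^{r_i+1}|X'|^2\to0$, and $X-X(r_i)\to0$ uniformly on $[r_i,r_i+1]$.
Testing \eqref{ode} with translates of a fixed bump function gives
\[
 DX(r_i)-\nabla F(X(r_i))=o(1)\,(1+|X(r_i)|^2).
\]
Because $0<\mu_1\mu_2<1$, the cubic map $\nabla F$ vanishes only at $0$. Hence
$X(r_i)$ is bounded, and a subsequence converges to some $\xi$ with
$D\xi=\nabla F(\xi)$. Averaging $E$ over $[r_i,r_i+1]$, we find
\[
 0\le\lim_{r\to\infty}E=-D\xi\cdot\xi+2F(\xi)=-\tfrac12D\xi\cdot\xi .
\]
Since $D$ is positive definite, $\xi=0$ and $E\to0$.

Suppose that $U=u+v$ does not tend to $0$. Then it has local minima
$t_i\to\infty$ with $U(t_i)\to0$. As $E\to0$, the numbers
$b_i=|X(t_i)|+|X'(t_i)|$ tend to $0$. A subsequence of $X(t_i+\cdot)/b_i$
converges in $C^1_{\rm loc}(\R)$ to a nonzero solution $\bar X$ of
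$\bar X''=D\bar X$ with nonnegative components. Their sum and difference satisfy
\[
 \bar U(t)=\bar U(0)\cosh(\sqrt{1-\gamma}\,t),\qquad
 \bar W''=(1+\gamma)\bar W,\qquad |\bar W|\le\bar U .
\]
Since $\gamma>0$, this forces $\bar W\equiv0$. So $\bar X'(0)=0$, and
$E(t_i)/b_i^2\to-D\bar X(0)\cdot\bar X(0)<0$, a contradiction.

Therefore $U\to0$. By \eqref{UW} and comparison, $X$ decays exponentially, and
then so does $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Suppose that $|X(0)|\le M$ for all radial positive solutions of \eqref{sys}.
Choose $s_0<\min\{\eps/2,M^{-2}\}$. By \eqref{scale}, case (b) of Lemma
\ref{lem:limit} cannot occur.

Step 1: each set $\cD_k=\{(s,\vartheta)\in\cD:\nu=k\}$ is compact.

Let a sequence in $\cD_k$ converge in $\cR$. If the limit lies in $\cO$, it lies
in $\cD_k$ by Lemma \ref{lem:nu}. Otherwise we are in case (a) of Lemma
\ref{lem:limit}. Since $|\zeta_j|\le2d\sqrt{s_j}\to0$, the functions $z_j$ then
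converge locally uniformly to a function with infinitely many sign changes. This
contradicts $\nu=k$.

Step 2: choice of $k$.

Let $\Gamma$ be the union of the sides $s=s_0$ and $\vartheta=\vartheta_0$ of
$\cR$. Its only point with $s=0$ belongs to $\cO$. By Lemma \ref{lem:limit},
$\cD\cap\Gamma$ is compact, so $\nu$ is bounded on it. Hence, for all large $k$,
\begin{equation}\label{inside}
 \cD_k\subset[0,s_0)\times(\vartheta_0,\theta_*).
\end{equation}

For $s=0$ and $\vartheta<\theta_*$ introduce the Pr\"ufer angle $\phi$ by
\[
 (w,-r^{N-1}w')=\varrho\,(\cos\phi,\sin\phi),\qquad\varrho>0,\qquad\phi(0)=0 .
\]
While $u,v\ge0$ it satisfies
$\phi'=r^{1-N}\sin^2\phi+r^{N-1}G\cos^2\phi\ge0$, with strict inequality at the
zeros of $w$. The function $\Phi(\vartheta)=\phi(R(0,\vartheta))$ is continuous
on $\cO_0$, which we regard as a subset of $[\vartheta_0,\theta_*]$. By Lemma
\ref{lem:limit}(a), $\Phi\to\infty$ as $\vartheta$ approaches a point outside
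$\cO_0$.

Fix $k$ such that \eqref{inside} holds and $k\pi>\Phi(\vartheta_0)$. Put
\[
 \Psi=\min\{\Phi-(k+\tfrac12)\pi,\,1\}\ \text{ on }\cO_0,\qquad
 \Psi=1\ \text{ on }[\vartheta_0,\theta_*]\setminus\cO_0 .
\]
Then $\Psi$ is continuous and $\Psi(\vartheta_0)<0<\Psi(\theta_*)$. Its zeros are
exactly those $\vartheta$ for which $(0,\vartheta)\in\cD_k$.

Step 3: a degree count.

The set $\cD_k$ is compact, and it is open in $\cD$. So it has a relatively open
neighbourhood $\Omega$ in $[0,s_0]\times\R$ with
\[
 \overline\Omega\subset\cO\cap\big([0,s_0)\times(\vartheta_0,\theta_*)\big),
 \qquad \overline\Omega\cap\cD=\cD_k,\qquad
 |\Psi|<1\ \text{ on }\overline\Omega\cap\{s=0\}.
\]
Let $\Omega_s$ be the slice of $\Omega$ at $s$. The function $g$ has no zero on
the relative boundary of $\Omega$, and $\Omega_{s_0}$ is empty. The general
homotopy invariance of the Brouwer degree gives
\[
 \deg(g(0,\cdot),\Omega_0,0)=\deg(g(s_0,\cdot),\Omega_{s_0},0)=0 .
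\]
On $\overline{\Omega_0}$, however,
$g(0,\cdot)=\varrho(R)\cos\Phi=(-1)^{k+1}\varrho(R)\sin\Psi$ has the sign of
$(-1)^{k+1}\Psi$. By excision,
\[
 \deg(g(0,\cdot),\Omega_0,0)
 =(-1)^{k+1}\deg(\Psi,(\vartheta_0,\theta_*),0)=(-1)^{k+1}.
\]
This contradiction proves the theorem.
\end{proof}

\section{Uniqueness for $\kappa$ near $-1$}

We now fix $\mu_1,\mu_2,\beta$ with $c_0=(\mu_1+\mu_2+2\beta)/8>0$, and constants
may depend on them. Let $X_j$ be radial positive solutions of \eqref{sys} with
$\lambda_j=1+\kappa_j\in(0,1/2]$ and $\lambda_j\to0$. They solve \eqref{ode} with
$s=1$ and $q=1+\kappa_j\sin2\theta$. We allow $\beta\le-\sqrt{\mu_1\mu_2}$, where
the a priori bounds of \cite{DWW} are not available.

\begin{lemma}\label{lem:small}
For large $j$ we have $\|U_j\|_\infty^2\le C\lambda_j$ and
$|W_j|+|W_j'|\le C\lambda_jU_j$.
\end{lemma}

\begin{proof}
Step 1: an estimate for $W_j$.

Suppose that $U_j\le\delta$ for $r\ge r_0$, where $C_0\delta^2\le1$. By
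\eqref{UW}, the functions $\pm W_j-C_0\delta^2U_j$ are subsolutions of
$-\Delta+2-\lambda_j$ on $r>r_0$, while $e^{-r}$ is a supersolution. Hence
\begin{equation}\label{slave}
 |W_j|\le C_0\delta^2U_j+\delta e^{-(r-r_0)}\quad\text{for }r\ge r_0 .
\end{equation}
If $U_j\le\delta$ on all of $\R^N$, the last term can be omitted.

Step 2: $\|U_j\|_\infty\to0$.

Let $\delta>0$ be so small that $C_0\delta^2\le1$ and
$P(U,W)\ge\frac12c_0U^3$ whenever $|W|\le2C_0\delta^2U$. Suppose that
$\|U_j\|_\infty>\delta$ along a subsequence. Let $r_j$ be the largest radius with
$U_j(r_j)=\delta$. We may assume that $r_j\to r_\infty\in[0,\infty]$, and that
$X_j(r_j+\cdot)$ converges in $C^1_{\rm loc}(0,\infty)$. If $r_\infty>0$, the
convergence holds up to $0$.

The limit solves \eqref{UW} with $\kappa=-1$ on an exterior domain, in dimension
$N$ if $r_\infty<\infty$ and in dimension one otherwise. If it is not zero, then
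$U>0$ by the strong maximum principle, and $U$ is bounded below by a negative
power of $r$ by Lemma \ref{lem:ext}(b). Then \eqref{slave} gives
$|W|\le2C_0\delta^2U$ for large $r$. So $-\Delta U\ge\frac12c_0U^3$ there,
contrary to Lemma \ref{lem:ext}(a). The limit is therefore zero. Since
$U_j(r_j)=\delta$, it follows that
\[
 r_j\to0,\qquad |X_j(1)|+|X_j'(1)|\to0 .
\]

To exclude concentration at the origin, let $Y=rX_j$ and
$I_j=\int_0^1r|Y'|^2dr$. A direct computation gives the Pohozaev identity
\[
 \big(r^4E+2r^3X_j\cdot X_j'+(4-N)r^2|X_j|^2\big)'
 =2(4-N)r|Y'|^2-2r\,DY\cdot Y .
\]
We have $DY\cdot Y\le|Y|^2\le2|Y(1)|^2+2I_j\log(1/r)$. Integration over $(0,1)$
yields $o(1)\ge I_j-2|X_j(1)|^2$, so $I_j\to0$.

Put $b_j=|X_j(0)|$. By the integral form of \eqref{ode},
\[
 |X_j(r)-X_j(0)|+r|X_j'(r)|\le b_j/2\quad\text{for }r\le c/(1+b_j).
\]
On this interval $|Y'|\ge b_j/2$, so $I_j\ge cb_j^2/(1+b_j)^2$ and $b_j\to0$. The
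same estimate now shows that $X_j\to0$ uniformly near $0$. This contradicts
$U_j(r_j)=\delta$.

Step 3: the rate.

Let $M_j=\|U_j\|_\infty$. Step 1 gives $|W_j|\le C_0M_j^2U_j$, so
\[
 -\Delta U_j+\lambda_jU_j=(c_0+o(1))U_j^3
\]
uniformly. Suppose that $\lambda_j/M_j^2\to0$ along a subsequence, and let $x_j$
be a maximum point of $U_j$. Then a subsequence of $M_j^{-1}U_j(x_j+\cdot/M_j)$
converges to a positive solution of $-\Delta U=c_0U^3$ in $\R^N$, which Lemma
\ref{lem:ext}(a) forbids. Hence $M_j^2\le C\lambda_j$, and
$|W_j|+|\Delta W_j|\le C\lambda_jU_j$. Harnack's inequality for $U_j$ and
interior estimates give the bound for $W_j'$.
\end{proof}

Set $(\hat U_j,\hat W_j)(x)=\sqrt{c_0/\lambda_j}\,(U_j,W_j)(x/\sqrt{\lambda_j})$.
Then
\begin{equation}\label{hat}
 -\Delta\hat U_j+\hat U_j=\frac{P(\hat U_j,\hat W_j)}{c_0},\qquad
 -\lambda_j\Delta\hat W_j+(2-\lambda_j)\hat W_j
 =\lambda_j\frac{Q(\hat U_j,\hat W_j)}{c_0}.
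\end{equation}

\begin{lemma}\label{lem:profile}
$(\hat U_j,\hat W_j)\to(\omega,0)$ uniformly on $\R^N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, $\hat U_j$ is bounded and $\hat W_j\to0$ uniformly. The
inequality $E\ge0$ gives $U_j'^2\ge\lambda_jU_j^2-W_j'^2-4F(X_j)$, and
$4F(X_j)=(\frac12c_0+O(\lambda_j))U_j^4$. Hence
\begin{equation}\label{hatE}
 \hat U_j'^2\ge(1-C\lambda_j)\hat U_j^2-\tfrac12\hat U_j^4 .
\end{equation}
For large $j$ it follows that $\hat U_j(0)>1$, and that
$\hat U_j'\le-\frac12\hat U_j$ beyond the first point where $\hat U_j=1$.

A subsequence of $\hat U_j$ converges in $C^1_{\rm loc}$ to a positive radial
solution $\hat U$ of $-\Delta\hat U+\hat U=\hat U^3$. If $\hat U\ge1$ everywhere,
then $-\Delta(\hat U-1)\ge(\hat U-1)^3$. The strong maximum principle and Lemma
\ref{lem:ext}(a) then give $\hat U\equiv1$, which violates \eqref{hatE}. So
$\hat U<1$ at some radius. Consequently the $\hat U_j$ decay exponentially,
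uniformly in $j$. Thus $\hat U=\omega$ and the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is part of Lemma \ref{lem:negative}. Suppose that there are two
distinct radial positive solutions for each term of a sequence $\lambda_j\to0$.
Let $(\phi_j,\psi_j)$ be the difference of the two rescaled pairs
$(\hat U_j,\hat W_j)$. The second equation of \eqref{hat} and the maximum
principle give
\[
 \|\psi_j\|_\infty\le C\lambda_j(\|\phi_j\|_\infty+\|\psi_j\|_\infty).
\]
Hence $\phi_j\not\equiv0$ and $\|\psi_j\|_\infty=o(\|\phi_j\|_\infty)$. By the
first equation and Lemma \ref{lem:profile}, the function
$\xi_j=\phi_j/\|\phi_j\|_\infty$ satisfies
\[
 -\Delta\xi_j+\xi_j=3\omega^2\xi_j+o(1)\quad\text{uniformly on }\R^N .
\]
At a point where $|\xi_j|=1$ we have $3\omega^2\ge1-o(1)$, so these points stay
bounded. A subsequence of $\xi_j$ therefore converges to a nonzero bounded radial
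solution of $-\Delta\xi+\xi=3\omega^2\xi$. Since
$\xi=(1-\Delta)^{-1}(3\omega^2\xi)\in H^1(\R^N)$, this contradicts the
nondegeneracy of $\omega$.
\end{proof}

\begin{remark}
We have not determined the best constant $C_*$ in Corollary \ref{cor:many}.
Theorem \ref{thm:many} also leaves out the endpoint $\beta=-\sqrt{\mu_1\mu_2}$,
where $\eps=0$ and the proof of Lemma \ref{lem:gap} breaks down.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDW} T. Bartsch, E. N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori
bounds, and bifurcating branches of positive solutions for a nonlinear elliptic
system, Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, W. Yang, On Sirakov's equal-frequency
uniqueness conjecture, arXiv:2607.28279.

\bibitem{DTZ} G. Dai, R. Tian, Z. Zhang, Global bifurcations and a priori bounds
of positive solutions for coupled nonlinear Schr\"odinger systems, Discrete
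Contin. Dyn. Syst. Ser. S 12 (2019), 1905--1927.

\bibitem{DWW} E. N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple
existence of positive solutions for a nonlinear Schr\"odinger system, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{FH} R. Froese, I. Herbst, Exponential bounds and absence of positive
eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982),
429--447.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of
nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981),
369--402.

\bibitem{HLWW} R. He, X. Liu, Q. Wang, Y. Wu, Infinitely many nonradial positive
solutions for two-coupled nonlinear Schr\"odinger equations in $\R^N$ without
symmetry, arXiv:2611.07359.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$
in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

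\bibitem{LZ} K. Li, Z. Zhang, Existence of solutions for a Schr\"odinger system
with linear and nonlinear couplings, J. Math. Phys. 57 (2016), 081504.

\bibitem{LWW} T. Li, J. Wei, Y. Wu, Infinitely many nonradial positive solutions
for multi-species nonlinear Schr\"odinger systems in $\R^N$, arXiv:2210.03330.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear
Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{PTWZ} K. Perera, C. Tintarev, J. Wang, Z. Zhang, Ground and bound state
solutions for a Schr\"odinger system with linear and nonlinear couplings in
$\R^N$, Adv. Differential Equations 23 (2018), 615--648; arXiv:1604.08298.

\bibitem{Q} P. Quittner, Liouville theorem and a priori estimates of radial
solutions for a non-cooperative elliptic system, arXiv:2108.13727.

\bibitem{SW} N. Shioji, K. Watanabe, A generalized Poho\v{z}aev identity and
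uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$,
J. Differential Equations 255 (2013), 4448--4475.

\bibitem{TZ} R. Tian, Z. Zhang, Existence and bifurcation of solutions for a
double coupled system of Schr\"odinger equations, Sci. China Math. 58 (2015),
1607--1620; arXiv:1504.06923.

\bibitem{WW} J. Wei, T. Weth, Radial solutions and phase separation in a system
of two coupled Schr\"odinger equations, Arch. Rational Mech. Anal. 190 (2008),
83--106.

\end{thebibliography}
\end{document}
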